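\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbf P}
\newcommand{\Fa}{F_{\rm av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Scattering under partial harmonic confinement]{Scattering for the defocusing Schr\"odinger equation under partial harmonic confinement: the full range and critical norms}
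\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation of power $p$ on $\R^d=\R^n\times\R^m$, with a harmonic trap of arbitrary frequencies in the last $m$ variables. We prove that all finite energy solutions are global and scatter in the whole expected range $1+\frac4n\le p\le1+\frac4{d-2}$. This holds in every dimension and includes the cases that are both mass-critical and energy-critical.

The result follows from a transfer principle that also applies above the energy-critical power: if a bound on the critical Sobolev norm controls the equation without a trap, then it implies scattering with the trap. At $p=1+\frac4n$ we need $m\le n+2$. For this endpoint we prove spacetime bounds for the dispersive continuous resonant system, using a long-time Strichartz estimate that works in all dimensions.
\end{abstract}
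\maketitle

\section{Introduction}
Let $n,m\ge1$, $d=n+m$ and $z=(x,y)\in\R^n\times\R^m$. Fix $\omega_1,\dots,\omega_m>0$ and put
\[
V(y)=\sum_j\omega_j^2y_j^2,\qquad H=-\Delta_y+V,\qquad L=-\Delta_x+H .
\]
This article is about the equation
\begin{equation}\label{PH}\tag{PHNLS}
i\partial_tu=Lu+F(u),\qquad F(u)=|u|^{p-1}u,\qquad u(0)=u_0 .
\end{equation}
It conserves the mass $\|u\|_2^2$ and the energy $\frac12\la Lu,u\ra+\frac1{p+1}\|u\|_{p+1}^{p+1}$. We work in
\[
\Sigma^s=D(L^{s/2})=\{f\in H^s(\R^d):|y|^sf\in L^2\},
\]
so that $\Sigma^1$ is the energy space. No decay in $x$ is imposed. We also write
\[
\HH^s=D(H^{s/2})\subset L^2(\R^m),\qquad \alpha=\tfrac2{p-1},\qquad s_c=\tfrac d2-\alpha .
\]

\subsection{Earlier work on \eqref{PH} and related models}
Without the trap, the equation is
\begin{equation}\label{NLS}
i\partial_tv+\Delta_{\R^d}v=F(v),
\end{equation}
and its scaling preserves $\dot H^{s_c}$. Large data scattering for $s_c=1$ is due to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, Ryckman--Visan \cite{RV} and Visan \cite{V}. For $s_c=0$ it is due to Dodson \cite{D3,D2,D1}. At other regularities one assumes that the $\dot H^{s_c}$ norm stays bounded, as was first done by Kenig--Merle \cite{KM}. Some assumption is needed in general, since solutions can blow up when $s_c>1$ \cite{MRRS}. When all directions are confined there is no scattering; Jao \cite{J} proved global well-posedness in the energy-critical case.

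For \eqref{PH}, small scales see all $d$ variables, while only $n$ of them produce decay. Finite energy solutions are therefore expected to scatter for
\begin{equation}\label{range}
1+\frac4n\le p\le1+\frac4{d-2}\qquad(p<\infty\text{ if }d=2).
\end{equation}
This range is an interval if $m=1$, a single doubly critical power if $m=2$, and empty if $m\ge3$. Antonelli--Carles--Silva \cite{ACS} treated its interior for $d\le4$ and weighted data. The focusing problem in the interior is studied in \cite{AC,LMSZ}. The left endpoint was reached for $(n,m)=(2,1)$ by Cheng--Guo--Guo--Liao--Shen \cite{CGGLS}, and for $(n,m)=(1,1)$ by Ma--Song--Zhang--Zhao--Zheng \cite{MSZZZ}. The latter paper formulates the expectation \eqref{range}. It also poses the energy-critical cases as open problems, in particular the cubic equation on $\R^4$ with one or two confined directions and the quintic equation on $\R^3$ with two. For the parallel theory on waveguides, see Hani--Pausader \cite{HP} and, for small data with non-algebraic powers, Luo \cite{L}.

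\subsection{Main results}
We say that $u$ scatters forward in $\Sigma^s$ if $e^{itL}u(t)$ has a limit $u_+$ in $\Sigma^s$ as $t\to+\infty$. Backward scattering and $u_-$ are defined in the same way.

\begin{theorem}\label{T1}
Let $p$ satisfy \eqref{range}. For every $u_0\in\Sigma^1$, the solution of \eqref{PH} is global and scatters in $\Sigma^1$ in both time directions. The maps $u_0\mapsto u_\pm$ are bijections of $\Sigma^1$.
\end{theorem}

This is a case of a more general statement, which involves the following property of \eqref{NLS}.

\smallskip\noindent
$\mathbf E(d,p)$: \emph{For each $A$ there is $C(A)$ such that every solution $v\in C(I;\dot H^{s_c})\cap L^{(d+2)/\alpha}(I\times\R^d)$ of \eqref{NLS} on a compact interval, with $\sup_I\|v\|_{\dot H^{s_c}}\le A$, satisfies $\|v\|_{L^{(d+2)/\alpha}(I\times\R^d)}\le C(A)$.}
\smallskip

This is known for $s_c=1$ \cite{CKSTT,RV,V}, for $p=3$ and $d\ge5$ \cite{KV}, for $(d,p)=(4,5)$ \cite{DMMZ}, for $(d,p)=(2,5)$ \cite{Y}, and for $s_c=\frac12$ and $d\ge4$ \cite{M}. The last four papers state their theorems for maximal solutions, but their induction arguments give the form above; see the function $L(E)$ in \cite[\S1]{Y}.

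\begin{theorem}\label{T2}
Let $p\ge1+\frac4n$ and $s\ge s_c$, where either $s\le1$ or $p$ is an odd integer. If $s=s_c$, assume $\mathbf E(d,p)$. If $p=1+\frac4n$, assume $m\le n+2$. Let $u$ be a solution of \eqref{PH} with maximal forward lifespan $[0,T^*)$ and
\[
\sup_{0\le t<T^*}\|u(t)\|_{\Sigma^s}<\infty .
\]
Then $T^*=\infty$ and $u$ scatters forward in $\Sigma^s$.
\end{theorem}

\begin{remark}
A bounded critical norm thus implies scattering for the quintic equation with any partial trap in dimensions $2$, $3$ and $4$. The same holds for the cubic equation with $n\ge3$ and any $m$, and with $n=2$ and $2\le m\le4$. This includes energy-supercritical problems for which \eqref{range} is empty. We have not been able to remove the condition $m\le n+2$ at the endpoint.
\end{remark}

When $p=1+\frac4n$, waves that are very wide in $x$ follow the dispersive continuous resonant system
\begin{equation}\label{DCR}\tag{DCR}
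i\partial_tv+\Delta_xv=\Fa(v),\qquad
\Fa(f)=\lim_{T\to\infty}\frac1T\int_0^Te^{i\tau H}F(e^{-i\tau H}f)\,d\tau .
\end{equation}
For $m=1$ and $n\le2$ this is the system of \cite{CGGLS,MSZZZ}. Set
\[
(\h_0,\h)=(L^2_y,L^2_y)\ \text{ if }m\le n,\qquad
(\h_0,\h)=(\HH^{(m-n)/2},\HH^1)\ \text{ if }m>n .
\]

\begin{theorem}\label{T3}
Let $p=1+\frac4n$. Suppose that $m\le n$, or that $n\le2$ and $m\le n+2$. If $v\in C(I;L^2_x\h)\cap L^{p+1}(I\times\R^n;\h)$ solves \eqref{DCR} and $\sup_I\|v\|_{L^2_x\HH^{m/2}}\le A$, then $\|v\|_{L^{p+1}(I\times\R^n;\h)}\le C(A)$.
\end{theorem}

\subsection{Outline of the proof}
The first ingredient is a global, scale-invariant estimate in $L^{(n+2)/\alpha}_{t,x}L^\infty_y$, together with an inverse theorem. This norm controls the potential $|u|^{p-1}$ uniformly in $y$. The rest of the local theory then needs only the Strichartz estimates in $x$.

The second is a counting argument. If this norm is infinite, we show that weak limits of rescalings of $u$ solve \eqref{NLS} or \eqref{DCR} and have arbitrarily large spacetime norms. No nonlinear profile has to be approximated, so normal forms and a stability theory for \eqref{PH} are not needed. The use of weak limits for this purpose is due to Kwak \cite{K}; see also Herr--Kwak \cite{HK}. Discarding the intervals on which the free wave is large is a device of Tao \cite{T}.

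For Theorem \ref{T3} we follow the plan of Tao--Visan--Zhang \cite{TVZ} and Dodson \cite{D3}, with a different long-time Strichartz estimate. Twisted differences of the solution satisfy a linear equation with potential of size $|v|^{p-1}$. Their high frequencies cross this potential quickly, and a positive commutator turns this into an estimate. For $n\le2$ the multiplier is the distribution function of a conserved density, as in the bilinear virial identities of Planchon--Vega \cite{PV}. That density must control the nonlinearity, which is the reason for the condition $m\le n+2$. Another recent approach to mass-critical equations and systems, which obtains scattering from the pseudoconformal symmetry, is that of Wang \cite{W}.

\subsection{Organization of the paper}
Sections \ref{S2} and \ref{S3} contain the linear estimates and the local theory. In Section \ref{S4} we deduce Theorems \ref{T1} and \ref{T2} from Theorem \ref{T3}. Sections \ref{S5} and \ref{S6} reduce Theorem \ref{T3} to almost-periodic solutions. Sections \ref{S7} and \ref{S8} give the long-time Strichartz and Morawetz estimates, and Section \ref{S9} finishes the proof.

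\section{Preliminaries}\label{S2}
\subsection{Function spaces}
We always assume $p\ge1+\frac4n$, so that $s_c\ge\frac m2$. The Littlewood--Paley projections in $x$ are denoted by $P_{\le K}$ and $P_{>K}$. The symbol of $P_{\le K}$ equals $1$ for $|\eta|\le K$ and $0$ for $|\eta|\ge2K$. Projections in all of $z$ are denoted by $\PP$. Put
\[
q=\frac{2(n+2)}n,\quad Q=\frac{n+2}\alpha,\qquad
X=L^q_{t,x}L^2_y,\quad Y=L^{q'}_{t,x}L^2_y,\quad Z=L^Q_{t,x}L^\infty_y .
\]
Then $Q\ge q$, $Q>p$ and $\frac1{q'}=\frac{p-1}Q+\frac1q$. We have $Q=q$ exactly when $p=1+\frac4n$, and then $q=p+1$. For $W=X$ or $Y$ let
\[
\|u\|_{W^s}^2=\|u\|_W^2+\sum_{N\ge1}N^{2s}\big(\|\PP_{>N}u\|_W^2+\|1_{|y|>N}u\|_W^2\big)\qquad(s\ne1),
\]
with $N$ dyadic, and let $\|u\|_{W^1}=\|u\|_W+\|\nabla u\|_W+\|yu\|_W$. For $s\neq1$ and any integer $l>s$, the space $W^s$ is the real interpolation space, with parameters $(s/l,2)$, between $W$ and the space normed by $\sum_{|\beta|+|\gamma|\le l}\|y^\beta\partial^\gamma u\|_W$. For disjoint time intervals $I_j$, Minkowski's inequality gives
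\begin{equation}\label{div}
\sum_j\|u\|_{X^s(I_j)}^q\lesssim\|u\|_{X^s}^q,\qquad
\sum_j\|u\|_{Y^s(I_j)}^2\lesssim\|u\|_{Y^s}^2 .
\end{equation}

We use the embedding $V^2\subset U^r$ for $r>2$ \cite{HHK} in the following form, called \emph{transference}. An $L^r_t$ estimate for free waves with data in a Hilbert space extends to all waves whose profile is continuous, bounded and of bounded $2$-variation in that space.

\subsection{A critical estimate for the linear flow}
\begin{lemma}\label{Zest}
Let $g=e^{-itL}f$. Then $\|g\|_{Z(\R)}\lesssim\|f\|_{\Sigma^{s_c}}$. Suppose moreover that $\|f\|_{\Sigma^{s_c}}\le A$ and $\|g\|_{Z(I)}\ge\eta$. Then one of the following holds, with constants depending on $A$ and $\eta$.
\begin{enumerate}
\item[(a)] There are $N\ge1$, $t\in I$ and $z=(x,y)$ with $|\PP_Ng(t,z)|\gtrsim N^\alpha$, $|I|\gtrsim N^{-2}$ and $|y|\lesssim N$. Here $\PP_1$ stands for $\PP_{\le1}$.
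\item[(b)] $p=1+\frac4n$ and $\|e^{it\Delta_x}f\|_{X(I)}\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=L^Q_xL^\infty_y$, $B'=L^{Q'}_xL^1_y$, $a=2/Q$ and $\theta=1-a$. By Mehler's formula, the kernel of $e^{-\zeta H}$ is $O(\prod_j|\sinh2\omega_j\zeta|^{-1/2})$ for $\re\zeta>0$. For $K\ge1$, the operator $e^{-(K^{-2}+it)L}$ therefore maps $L^1\to L^\infty$ with norm $O(K^d\la K^2t\ra^{-n/2}\la K^2\sin2\omega_1t\ra^{-1/2})$. It maps $L^2_xL^1_y\to L^2_xL^\infty_y$ with norm $O(K^m)$. We interpolate, using $m+n\theta=2s_c+2a$ and $n\theta/2\ge a$, and obtain
\[
\|e^{-(K^{-2}+it)L}\|_{B'\to B}\lesssim K^{2s_c}\big(\kappa_K(t)+K^{-2\varepsilon}\kappa(t)\big).
\]
Here $0<\varepsilon<\min(a,\theta/2)$ and
\[
\kappa_K=K^{2a}\la K^2t\ra^{-a-\theta/2},\qquad
\kappa=1_{|t|\ge\pi/(4\omega_1)}|t|^{-a}|\sin2\omega_1t|^{-\varepsilon}.
\]
Since $|\sin|^{-\varepsilon/a}$ is integrable over a period, summing the level sets over periods shows that $\kappa\in L^{Q/2,\infty}$.

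The kernel $\kappa_K$ is a mixture of Gaussians, so $b_K(\varphi)=\la\kappa_K*\varphi,\varphi\ra^{1/2}$ is a seminorm. For all $r$ near $Q$, Young's inequality gives $b_K(\varphi)\lesssim K^{a-2/r}\|\varphi\|_{r'}$. Real interpolation between values of $r$ on the two sides of $Q$ gives $\|(b_K(\varphi))_K\|_{\ell^{Q'}}\lesssim\|\varphi\|_{Q'}$, with $K$ dyadic.

Fix an integer $l>s_c$. Let $S_K=1-(1-e^{-L/K^2})^l$, $T_1=S_1$ and $T_K=S_K-S_{K/2}$. By the spectral theorem $T_Kf=e^{-L/(2K^2)}f_K$, where the numbers $c_K=K^{s_c}\|f_K\|_2$ satisfy $\sum c_K^2\lesssim\|f\|_{\Sigma^{s_c}}^2$. For $\varphi\ge0$, the $TT^*$ argument and the weak Young inequality give
\begin{equation}\label{TT}
\int\|T_Kg(t)\|_B\,\varphi(t)\,dt\lesssim c_K\big(b_K(\varphi)+K^{-\varepsilon}\|\varphi\|_{Q'}\big).
\end{equation}
For $\|\varphi\|_{Q'}=1$, the right side is bounded in $\ell^\varrho$, where $\frac1\varrho=\frac12+\frac1{Q'}>1$. Summing in $K$ proves the first claim. Because $\varrho<1$, the hypothesis $\|g\|_{Z(I)}\ge\eta$ also yields a single $K$ with $\|T_Kg\|_{Z(I)}\gtrsim1$.

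We have $\|T_Kg\|_\infty\lesssim K^\alpha$ and $\|T_Kg(t)\|_{L^2_xL^\infty_y}\lesssim K^{\alpha-n/2}$. Hence $\|T_Kg(t)\|_B\lesssim K^a$, and so $|I|\gtrsim K^{-2}$. Taking $\varphi=1_I\|T_Kg\|_B^{Q-1}$ and $r<Q$ in \eqref{TT}, we get
\[
1\lesssim\Big(K^{-a}\sup_I\|T_Kg(t)\|_B\Big)^{Q/r-1}+K^{-\varepsilon}.
\]
If $K\ge K_0(A,\eta)$, it follows that $\|T_Kg(t)\|_\infty\gtrsim K^\alpha$ for some $t\in I$. If $K<K_0$, we use
\[
\|T_Kg\|_{L^q_{t,x}L^\infty_y(I)}\lesssim\|e^{it\Delta_x}f\|_{X(I)}\lesssim1 .
\]
This gives (b) when $Q=q$. When $Q>q$ it gives again $\|T_Kg(t)\|_\infty\gtrsim K^\alpha$.

It remains to pass from $T_K$ to $\PP_N$. The operator $T_K$ is a combination of heat operators, so it is bounded on $L^\infty$ and maps $L^2\to L^\infty$ with norm $O(K^{d/2})$. Thus
\[
\|T_K\PP_Ng\|_\infty\lesssim\min(\|\PP_Ng\|_\infty,K^{d/2}N^{-s_c}),\qquad \|\PP_Ng\|_\infty\lesssim N^\alpha .
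\]
Consequently $|\PP_Ng(t,z)|\gtrsim N^\alpha$ for some $N\sim K$ and some $z$. Finally, the weight in $\Sigma^{s_c}$ gives $|\PP_Ng(t,z)|\lesssim N^{d/2}|y|^{-s_c}$, so $|y|\lesssim N$.
\end{proof}

\subsection{The interaction Morawetz identity}
The next computation is that of \cite{PV}, for functions with values in $L^2_y$. For a function $b$ on $\R$ we write $(b*\rho)(x)=\int_{\R^n}b(x_1-x_1')\rho(x')\,dx'$.

\begin{lemma}\label{Mor}
Let $w(t,x)\in L^2_y$ have bounded frequency in $x$ and solve $(i\partial_t+\Delta_x)w=\mathcal N+R$. Suppose that $G=\la\mathcal N,w\ra\ge0$ and $\partial_1G=(p+1)\re\la\mathcal N,\partial_1w\ra$. Let $b$ be smooth, odd and nondecreasing, and bounded together with its derivatives. For any $\xi(t)\in\R^n$ put $\tilde\partial=\partial_1-i\xi_1(t)$, $\rho=\|w\|^2$ and $j=\im\la\tilde\partial w,w\ra$. Then $\mathcal M=\int(b*\rho)j\,dx$ does not depend on $\xi$, and
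\[
\mathcal M'\ge\int\Big[\tfrac{p-1}{p+1}(b'*\rho)G+2(b*\rho)\re\la R,\tilde\partial w\ra+(b'*\rho)\re\la R,w\ra-2(b*j)\im\la R,w\ra\Big]dx .
\]
\end{lemma}

\begin{proof}
Since $b$ is odd, neither side depends on $\xi$, so we take $\xi=0$. Then
\begin{align*}
\partial_t\rho&=-2\operatorname{div}\im\la\nabla w,w\ra+2\im\la R,w\ra,\\
\partial_tj&=-2\operatorname{div}\re\la\nabla w,\partial_1w\ra+\partial_1\big(\tfrac12\Delta\rho-\tfrac{p-1}{p+1}G-\re\la R,w\ra\big)+2\re\la R,\partial_1w\ra .
\end{align*}
Let $w'=w(x')$. After symmetrization, the terms of $\mathcal M'$ without $G$ or $R$ equal
\[
\iint b'(x_1-x_1')\Big[\|\partial_1w\|^2\|w'\|^2+\|w\|^2\|\partial_1w'\|^2+2\re\big(\la\partial_1w,w\ra\la\partial_1w',w'\ra\big)\Big]\ge0 .\qedhere
\]
\end{proof}

\section{Local well-posedness and a scattering criterion}\label{S3}
From now on $s$ is as in Theorem \ref{T2}.

\begin{lemma}\label{Str}
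If $i\partial_tu=Lu+\mathcal N$ on an interval containing $t_0$, then
\[
\|u\|_{L^\infty\Sigma^s\cap X^s\cap Z}\lesssim\|u(t_0)\|_{\Sigma^s}+\|\mathcal N\|_{Y^s}.
\]
Moreover,
\[
\|F(u)\|_{Y^s}\lesssim\|u\|_Z^{p-1}\|u\|_{X^s},\qquad
\|F(u)-F(\tilde u)\|_Y\lesssim(\|u\|_Z+\|\tilde u\|_Z)^{p-1}\|u-\tilde u\|_X .
\]
\end{lemma}

\begin{proof}
Since $e^{-itH}$ is unitary on $L^2_y$, the Hilbert-valued Strichartz estimates on $\R^n$ give the bound in $L^\infty L^2\cap X$. The operators $\nabla_x$ and $\omega_jy_j\pm\partial_{y_j}$ commute with the flow up to unimodular factors. Interpolation then gives the bound in $L^\infty\Sigma^s\cap X^s$. By \eqref{div}, the profile $e^{itL}u$ has $2$-variation $O(\|\mathcal N\|_{Y^s})$ in $\Sigma^s$. The $Z$ bound follows from Lemma \ref{Zest} by transference.

H\"older's inequality gives the difference estimate, the weighted terms and the case $s=1$. If $p$ is odd, we use $\PP_{>N}F(u)=\PP_{>N}[F(u)-F(\PP_{\le N/(4p)}u)]$. If $s<1$, we use
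\[
\|\PP_{>N}F(u)\|_Y\lesssim\|u\|_Z^{p-1}\big(\|\PP_{>N}u\|_X+N^{-1}\|\nabla\PP_{\le N}u\|_X\big)
\]
and Schur's test.
\end{proof}

By a solution we mean one that lies in $C_t\Sigma^s\cap X^s\cap Z$ on compact intervals.

\begin{proposition}\label{LWP}
Each $u_0\in\Sigma^s$ generates a unique maximal solution. If $\|u\|_{Z([0,T^*))}<\infty$, then $T^*=\infty$ and $u$ scatters forward. Each $u_+\in\Sigma^s$ is the scattering state of exactly one solution that has finite $Z$ norm near $+\infty$.
\end{proposition}

\begin{proof}
Choose an interval on which the free wave has norm at most $\eta\ll1$ in $X^s\cap Z$. By Lemma \ref{Str}, the Duhamel map is a contraction of the ball of radius $2\eta$ in the metric of $X$. This works both at $t=0$ and at $t=+\infty$. If the $Z$ norm is finite, subdividing the interval gives $u\in X^s$ and $F(u)\in Y^s$. Hence $e^{itL}u(t)$ converges in $\Sigma^s$ as $t\to T^*$.
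\end{proof}

For $s=1$, transference places these solutions in the usual local Strichartz spaces. They are therefore the usual energy solutions, and they conserve mass and energy (see \cite{O}).

\begin{lemma}\label{decay}
Let $u$ be bounded in $\Sigma^s$ on $[0,\infty)$. If $t_k\to\infty$ and $x_k\in\R^n$, then $u(t_k+t,x_k+x,y)\to0$ in $L^p_{\rm loc}(\R^{1+d})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Mor} with $w=e^{itH}P_{\le K}u$, $\mathcal N=e^{itH}F(P_{\le K}u)$, $\xi=0$ and $b'=e^{-r^2}$. Since $s\ge\frac12$, both $\mathcal M$ and $b*j$ are uniformly bounded. On a compact time interval we have $\|R\|_Y=o(K^{-1/2})$ and $\|\partial_1w\|_X=O(K^{1/2})$. Letting $K\to\infty$ gives
\[
\int_0^\infty\!\!\iint e^{-(x_1-x_1')^2}|u(t,z)|^{p+1}|u(t,z')|^2\,dz\,dz'\,dt<\infty .
\]
Thus the translates tend to zero in $L^2_{\rm loc}$ and in measure. Since $\Sigma^{s_c}\subset L^{d/\alpha}$ and $d/\alpha\ge p+1$, they are bounded in $L^\infty_tL^{p+1}_z$. The claim follows.
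\end{proof}

\section{Weak limits and the proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}
Let $u$ be as in Theorem \ref{T2}, with bound $A$. In this section constants may depend on $A$. We use Theorem \ref{T3}, and the elementary facts about $\Fa$ proved in Section \ref{S5}. We pass to subsequences without comment.

\subsection{Frames and their limits}
A \emph{Euclidean frame} is a sequence $(N_k,t_k,z_k)$ with $N_k\to\infty$ and $|y_k|\lesssim N_k$. It is used only when $s=s_c$, and it acts by
\[
u\mapsto N_k^{-\alpha}e^{itV(y_k)/N_k^2}\,u(t_k+N_k^{-2}t,\ z_k+N_k^{-1}z).
\]
A \emph{Galilean frame} is a sequence $(N_k,t_k,x_k,\xi_k)$, acting by the symmetries of \eqref{DCR}:
\begin{equation}\label{gal}
w\mapsto N_k^{-n/2}e^{-i(x\cdot\xi_k/N_k+t|\xi_k|^2/N_k^2)}\,w(t_k+N_k^{-2}t,\ x_k+N_k^{-1}x+2N_k^{-2}t\xi_k).
\end{equation}
A \emph{large-scale frame} is a Galilean frame with $N_k\to0$, applied to $w=e^{itH}u$. It is used only when $p=1+\frac4n$.

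Two frames of the same type are \emph{equivalent} if they differ by a bounded sequence of symmetries. Their limits then differ by a symmetry. Inequivalent frames are asymptotically orthogonal, so the weak limits of a bounded sequence in such frames obey Bessel's inequality.

We need a consequence of the $L^2$ profile decomposition \cite{MV,CK,BV}.

\smallskip\noindent
(P) \emph{Let $\|f_k\|_{L^2(\R^n)}\le A$ and $\|e^{it\Delta}f_k\|_{L^q(I_k\times\R^n)}\ge\eta$. Then in some Galilean frame the intervals $I_k$ converge to an interval $I_\infty$, and $e^{it\Delta}f_k$ converges weakly to a free wave $g$ with $\|g\|_{L^q(I_\infty\times\R^n)}\ge c(A,\eta)$.}
\smallskip

Indeed, the profiles $g^j$ satisfy $\eta^q\le\sum_j\|g^j\|^q_{L^q(I^j_\infty\times\R^n)}$ and $\sum_j\|g^j\|_{L^q}^2\lesssim A^2$.

Each limit equation comes with three norms. For \eqref{NLS} we take
\[
\D=\dot H^{s_c},\qquad \Z=Z,\qquad \|v\|_\X^2=\sum_{N\in2^{\mathbb Z}}N^{2s_c}\|\PP_{>N}v\|_X^2,
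\]
with $\|v\|_\X=\|\nabla v\|_X$ if $s_c=1$. For \eqref{DCR} we take
\[
\D=L^2_x\h,\qquad \Z=L^q_{t,x}\h_0,\qquad \X=L^q_{t,x}\h .
\]
Suppose that a solution $v\in\X\cap\Z$ on $I$ equals a free wave $g$ plus the Duhamel integral from $\inf I\ge-\infty$. Then, on every initial segment of $I$,
\begin{equation}\label{key}
\|g\|_{\X\cap\Z}\lesssim\|g(0)\|_\D,\qquad
\|v-g\|_{L^\infty\D\cap\X\cap\Z}\lesssim\|v\|_\Z^{p-1}\|v\|_\X .
\end{equation}
For \eqref{NLS} this is proved like Lemmas \ref{Zest} and \ref{Str}, with $K\in2^{\mathbb Z}$ and $\kappa=0$. For \eqref{DCR} it follows from Lemma \ref{Fav}. A continuity argument shows that
\begin{equation}\label{small}
\|g\|_{(\X\cap\Z)(I)}\le\eta\ll1\quad\Longrightarrow\quad\|v\|_{(\X\cap\Z)(I)}\lesssim\eta .
\end{equation}

\begin{lemma}[Weak limits]\label{lim}
Let $I_k=[a_k,b_k]$ satisfy $\sup_k\|u\|_{Z(I_k)}<\infty$, and let $g_k=e^{-i(t-a_k)L}u(a_k)$. Take a Euclidean or large-scale frame in which $I_k$ converges to a nondegenerate interval $I_\infty$. Then the transforms of $u$ and $g_k$ converge weakly to $v$ and $g$, where $g$ is a free wave and $v$ solves \eqref{NLS} or \eqref{DCR}, respectively. The solution $v$ equals $g$ plus the Duhamel integral from $\inf I_\infty$. It is $O(A)$ in $L^\infty\dot H^{s_c}$ or $L^\infty L^2_x\HH^{m/2}$, respectively. On corresponding subintervals, the $\X\cap\Z$ norms of $v$ and $g$ are bounded by a constant times the lower limits of the $X^s\cap Z$ norms of $u$ and $g_k$.
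\end{lemma}

\begin{proof}
By Lemma \ref{Str}, $u$ is bounded in $X^s(I_k)$ and $F(u)$ is bounded in $Y^s(I_k)$. The norm bounds follow from scaling and lower semicontinuity. Let $v_k$ be the transform of $u$.

\emph{Euclidean frames.} Here $(i\partial_t+\Delta-V_k)v_k=F(v_k)$, where
\[
V_k=N_k^{-2}\big(V(y_k+y/N_k)-V(y_k)\big)\to0
\]
locally uniformly. The $v_k$ are bounded in $L^\infty\dot H^{s_c}\cap Z$ and are equicontinuous in time as distributions. Hence they converge in $C_tL^2_{\rm loc}$, and also in $L^p_{\rm loc}$ because $Q>p$. So $v$ solves \eqref{NLS}, and likewise $g$ is a free wave. If $\inf I_\infty$ is finite, then $v=g$ at that time.

Suppose that $\inf I_\infty=-\infty$. Take $\psi$ with $\hat\psi\in C_c^\infty$ supported where the $x$-frequency is at least $4c>0$. Such functions are dense in $\dot H^{-s_c}$. Pair Duhamel's formula for $v_k$ at time $t$ with $e^{it\Delta}\psi$. All the evolutions in $y$ are unitary on $L^2_y$, so
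\[
|\la(v-g)(t),e^{it\Delta}\psi\ra|\le\sup_k\|P_{>c}F(v_k)\|_Y\,\|e^{it'\Delta_x}\psi\|_{X(t'<t)} .
\]
The first factor is finite by scaling, and the second tends to zero as $t\to-\infty$. This gives Duhamel's formula from $-\infty$.

\emph{Large-scale frames.} Put $F_\tau(f)=e^{i\tau H}F(e^{-i\tau H}f)$. Then
\[
(i\partial_t+\Delta_x)v_k=F_{t_k+t/N_k^2}(v_k),
\]
and the right side is bounded in $Y$. By local smoothing and the Christ--Kiselev lemma, each Hermite coefficient of $v_k$ is bounded in $L^2_tH^{1/2}_{\rm loc}$. By the equation it is then precompact in $L^2_{\rm loc}$. Let $s_0=m(\frac12-\frac1q)<s_1<\frac m2$. Since $v_k$ is bounded in $L^q_{t,x}\HH^{s_1}$ and $q>p$, it converges in $L^p_{\rm loc}\HH^{s_0}$.

As maps $\HH^{s_0}\to\HH^{-s_0}$, the $F_\tau$ have Lipschitz constant $O(r^{p-1})$ on the ball of radius $r$. Their means converge to $\Fa$, uniformly in the starting time. Approximating $v$ by step functions, we see that the right side, extended by zero outside the interval, converges weakly in $Y$ to $1_{I_\infty}\Fa(v)$. Free waves lie in $X$, so we can pass to the limit in Duhamel's formula.
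\end{proof}

\subsection{Counting concentrations}
Fix $\delta_0>0$ so small that $\|u\|_{Z(I)}\le\delta_0$ implies $\|u\|_{X^s(I)}\lesssim A$.

\begin{lemma}\label{conc}
Let $\|u\|_{Z(I_k)}=\delta_0$ and $\inf I_k\to T^*$. Then there is a Euclidean or large-scale frame in which $\|v\|_{\Z(I_\infty)}\ge c_1=c_1(A)>0$.
\end{lemma}

\begin{proof}
Cut $I_k$ into $l$ pieces, each with $Z$ norm $\delta_0l^{-1/Q}$. By \eqref{div}, one piece $I_k'$ has $X^s$ norm $O(l^{-1/q})$. Let $g_k$ be the free wave from its left endpoint. Then $\|u-g_k\|_{Z(I_k')}\lesssim l^{-(p-1)/Q-1/q}$. Since $q\le Q$, a fixed large $l$ gives $\|g_k\|_{Z(I_k')}\gtrsim1$. We apply Lemma \ref{Zest} to $g_k$.

In case (a) we obtain $(N_k,t_k,z_k)$. If $N_k\to\infty$, then $s=s_c$ by Bernstein's inequality, and this is a Euclidean frame. The interval $I_\infty'$ has length $\gtrsim1$ and its closure contains $0$. The part of $g$ at frequency one is Lipschitz and has size $\gtrsim1$ at the origin. Hence $\|g\|_{\Z(I_\infty')}\gtrsim1$.

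In case (b), the $\Sigma^s$ bound shows that one of boundedly many Hermite coefficients satisfies the hypothesis of (P). The resulting limit is nonzero, so the $H^s$ bound forces $N_k$ and $\xi_k$ to be bounded. If $N_k\to0$, we have a large-scale frame with $\|g\|_{\Z(I_\infty')}\gtrsim1$.

In both situations, Lemma \ref{lim} and \eqref{key} give $1\lesssim\|v\|_\Z+\|v\|_\Z^{p-1}$ on $I_\infty'$, as required.

The remaining possibility is that $N_k$ is bounded above and below. Then $|I_k'|$ is bounded below, so $T^*=\infty$. For suitable $t_k\in I_k'$ and $x_k$, the translates $g_k(t_k+t,x_k+x,y)$ converge weakly to a nonzero solution of the linear equation. By Lemma \ref{decay}, the translates of $u$ tend to zero, and those of $1_{I_k'}F(u)$ tend weakly to zero in $Y$. Duhamel's formula then shows that this linear solution vanishes, a contradiction.
\end{proof}

\begin{proposition}\label{count}
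There is $c(A)>0$ with the following property. Let $[a_k,b_k]$ be a union of $\ell$ consecutive intervals of $Z$ norm $\delta_0$, where $\ell$ is fixed and $a_k\to T^*$. If $\ell$ is large, then in some frame the limit on these intervals satisfies $\|v\|_\Z^Q\ge c(A)\ell$.
\end{proposition}

\begin{proof}
Let $g_k$ be the free wave from $a_k$, and let $\eta\ll c_1$. By \eqref{div}, we can cut $[a_k,b_k]$ into $O_\eta(1)$ pieces on which $\|g_k\|_{X^s\cap Z}\le\eta$. One piece $[a_k',b_k']$ contains $\gtrsim\ell$ of the given intervals. To each of these, Lemma \ref{conc} assigns a frame.

In none of these frames can $a_k'$ tend to $-\infty$. Otherwise $[a_k,b_k']$ and $[a_k',b_k']$ would have the same limit interval, and Lemma \ref{lim} with \eqref{small} would give $\|v\|_\Z\lesssim\eta$ there. After a bounded time shift, we may therefore take $t_k=a_k'$ in every frame. By \eqref{key} and \eqref{small}, each limit then has $\|v(0)\|_\D\gtrsim1$.

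Bessel's inequality at time $a_k'$ shows that the frames fall into $O(1)$ equivalence classes. One class contains $\gtrsim\ell$ frames. Its limit has $\Z$ norm at least $c_1$ on each of $\gtrsim\ell$ intervals with disjoint interiors.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{LWP}, it suffices to show that $\|u\|_{Z([0,T^*))}<\infty$. If this fails, Proposition \ref{count} applies for every large $\ell$ and produces limits with arbitrarily large $\Z$ norm.

For large-scale limits, Theorem \ref{T3} bounds this norm. Let $v$ be a Euclidean limit. By transference, all its Strichartz norms at regularity $s_c$ are finite. So $\mathbf E(d,p)$ bounds $v$ in $L^{(d+2)/\alpha}$ in terms of $A$. The usual subdivision argument, with the fractional chain or product rule, then bounds $|\nabla|^{s_c}F(v)$ in $L^{2(d+2)/(d+4)}$. By transference again, $\|v\|_Z\le C(A)$. This is a contradiction.
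\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In the range \eqref{range} we have $m\le2$ and $s_c\le1$, and $\mathbf E(d,p)$ holds when $s_c=1$. Mass and energy bound the $\Sigma^1$ norm. So Theorem \ref{T2} applies with $s=1$, in both time directions. Bijectivity follows from the last statement of Proposition \ref{LWP} and global existence.
\end{proof}

\section{Local well-posedness of the (DCR) system}\label{S5}
In the rest of the paper the hypotheses of Theorem \ref{T3} are in force, so $q=p+1$.

Since $\HH^{s_0}\subset L^q_y$, the maps $F_\tau:\HH^{s_0}\to\HH^{-s_0}$ satisfy the uniform Lipschitz bound used above. The spectrum of $H$ is discrete, so $\tau\mapsto F_\tau(f)$ is almost periodic in the sense of Bohr. Its mean $\Fa(f)$ therefore exists, uniformly in the starting time. The map $\Fa$ commutes with phase rotations and with conjugation.

The function $G(f)=\la\Fa(f),f\ra_{L^2}$ is the mean of $\|e^{-i\tau H}f\|_q^q$. It is positive for $f\ne0$, and its differential is $q\re\la\Fa(f),\cdot\ra_{L^2}$. From now on $|\cdot|$ denotes the norm of $\h$.

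\begin{lemma}\label{Fav}
The map $\Fa$ extends to $\h$, and
\[
|\Fa(f)|\lesssim\|f\|_{\h_0}^{p-1}|f|,\qquad|\Fa(f)-\Fa(f')|\lesssim(|f|+|f'|)^{p-1}|f-f'| .
\]
Moreover, $\im\la\Fa(f),f\ra=0$ for both the $L^2_y$ and the $\h$ inner product.
\end{lemma}

\begin{proof}
We use the Strichartz estimates for $e^{-i\tau H}$ on unit intervals. If $m\le n$, then $q\le2(m+2)/m$, so $L^2_y$ is mapped into $L^q_{\tau,y}$. Duality and H\"older's inequality give both bounds.

If $m>n$, then $F$ is a polynomial. Let $(q,r)$ be an admissible pair in dimension $m$, and define $r_1$ by $\frac{p-1}{r_1}=1-\frac2r$. Then $m(\frac1r-\frac1{r_1})=\frac{m-n}2\le1$. By Strichartz and Sobolev, $\h_0$ is mapped into $L^q_\tau L^{r_1}_y$. Place the factor carrying $\nabla_y$ or $y$ in $L^q_\tau L^r_y$ and the other factors in $L^q_\tau L^{r_1}_y$. The dual Strichartz estimate gives both bounds.

For the last claim, differentiate the identities $G(e^{i\tau}f)=G(e^{i\tau H}f)=G(f)$ for smooth $f$, and use density.
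\end{proof}

The Strichartz estimates in $x$ now give \eqref{key}. They also give local well-posedness in $\D=L^2_x\h$, with locally Lipschitz dependence in $C_t\D\cap\X$ on any interval where the $\Z$ norm is finite. The quantity $M(v)=\|v(t)\|_\D^2$ is conserved. By \eqref{key}, it suffices to bound the $\Z$ norm in Theorem \ref{T3}.

\section{Reduction to almost-periodic solutions}\label{S6}
\begin{proposition}\label{AP}
If Theorem \ref{T3} fails, then there is a nonzero solution $v$ of \eqref{DCR} on a union of consecutive intervals $J_l=[t_l,t_l+\tau_0N_l^{-2}]$, $l\ge0$, with the following properties. For suitable $x_l$ and $\xi_l$, the transforms of $v|_{J_l}$ by \eqref{gal}, with parameters $(N_l,t_l,x_l,\xi_l)$, form a precompact subset of $C([0,\tau_0];\D)\cap\X$. Moreover,
\[
N_l\le1,\qquad \xi_0=0,\qquad|\xi_{l+1}-\xi_l|\lesssim N_l .
\]
\end{proposition}

\begin{proof}
Fix $A$ for which the theorem fails, and consider only solutions with $\sup_t\|v\|_{L^2_x\HH^{m/2}}\le A$. This class is invariant under \eqref{gal}.

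Lemmas \ref{lim} and \ref{conc} and Proposition \ref{count} hold for sequences in this class, with $\X,\Z$ in place of $X^s,Z$ and with arbitrary Galilean frames. The limits stay in the class. The proofs are the same, with two simplifications. In Lemma \ref{lim} there is no averaging, and we use the Lipschitz bound for $\Fa$ on $L^2_y$ if $m\le n$ and on $\HH^{s_0}\supset\h$ otherwise. In Lemma \ref{conc}, the embedding $\HH^{m/2}\subset\h_0$ is compact, so (P) applies directly and no frame needs to be excluded.

Let $M_c$ be the infimum of all $M$ such that the $\Z$ norm is unbounded among solutions with $M(v)\le M$. By \eqref{small}, $0<M_c<\infty$. Suppose that $\limsup M(v_k)\le M_c$ and that the $\Z$ norm of $v_k$ tends to infinity on both sides of $t=0$. We claim that a subsequence of $v_k(0)$ converges in $\D$ modulo symmetries.

Apply Proposition \ref{count} with $a_k=0$ for every large $\ell$, along a diagonal subsequence. The limits $v^\ell$ have $\Z$ norms tending to infinity, so $\liminf M(v^\ell)\ge M_c$. By \eqref{key} near the left endpoint, $M(v^\ell)=M(g^\ell)$, where $g^\ell$ is the limit of $e^{it\Delta}v_k(0)$ in the same frame. By Bessel's inequality, all frames with $M(g^\ell)>M_c/2$ are equivalent. In one frame we therefore have $M(g)=M_c$, and the convergence to $g$ is strong. If $N_k^2|t_k|\to\infty$ in this frame, then $e^{it\Delta}v_k(0)$ is small in $\X$ on one side of $t=0$, and so is $v_k$. Hence $N_k^2t_k$ is bounded, which proves the claim.

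Such a sequence exists by the definition of $M_c$. Let $v$ be the maximal solution whose datum is the limit. By stability, $v$ belongs to the class and has infinite $\Z$ norm in both time directions. Applying the claim to $v$ at arbitrary times shows that its orbit is precompact modulo symmetries.

Let $\tau_0$ be a uniform existence time for the normalized orbit, and define the intervals $J_l$ successively. The normalized pieces form a precompact set whose closure does not contain zero. Consecutive normalizations therefore differ by a bounded symmetry. In particular $N_{l+1}\sim N_l$ and $|\xi_{l+1}-\xi_l|\lesssim N_l$.

Finally, choose the largest of $N_0,\dots,N_{2k}$ and normalize at that interval. At least $k$ of the other intervals lie on one side of it. We may assume that this is the right side, by using $v\mapsto\bar v(-t)$. A diagonal limit as $k\to\infty$ gives a solution with $N_l\le1$ for all $l$.
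\end{proof}

From now on $v$ is this solution, and constants may depend on it.

\section{Long-time Strichartz estimates}\label{S7}
\subsection{Twisted differences}
A \emph{block} $I$ is a finite union of consecutive intervals $J_l$. We put $\K(I)=\sum_{J_l\subset I}N_l$, and $\xi(t)=\xi_l$ on $J_l$. Define
\[
U=|v|^{p-1},\qquad v_h(t,x)=v(t,x+h)-e^{ih\cdot\xi(t)}v(t,x).
\]
With norms taken over $I\times\R^n$, let
\[
\wn f=\sup_{x_0}\big\|U(t,x+x_0)^{1/2}f\big\|_{L^2_{t,x}},\qquad
\tn f=\wn f+\|f\|_{L^q_{t,x}},\qquad
\beta(I,K)=\sup_{|h|\le1/K}\tn{v_h}.
\]
These seminorms are translation invariant, and $\beta$ is finite and Galilean invariant. By compactness there is a nondecreasing function $\sigma$ with $\sigma(0+)=0$ such that
\begin{equation}\label{mod}
\beta(J_l,K)\le\sigma(N_l/K),\qquad
\|P_{>K}v\|_{L^\infty(J_l;\D)}\le\sigma(N_l/K)\ \text{ if }|\xi_l|\le K/2 .
\end{equation}

Suppose that $|\xi(t)|\le K/4$ on $I$. Let $d\nu=K^n\la Kh\ra^{-n-3}dh$ and
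\[
\zeta=\int|v_h|\,d\nu,\qquad\Psi=\int\big(U+U(\cdot+h)\big)|v_h|\,d\nu .
\]
A multiplier with symbol $c+\int k(h)e^{ih\cdot\eta}dh$ that vanishes at $\eta=\xi(t)$ maps $v$ to $\int k(h)v_h\,dh$. The same applies to $\Fa(v)$, whose twisted difference is $\Fa(v(\cdot+h))-\Fa(e^{ih\cdot\xi}v)$. Hence, for $K'=K$ or $K/4$,
\begin{equation}\label{pw}
|P_{>K'}v|+K^{-1}|(\nabla-i\xi)P_{\le K}v|\lesssim\zeta,\qquad|P_{>K'}\Fa(v)|\lesssim\Psi .
\end{equation}
The function $h\mapsto\tn{v_h}$ is subadditive. Writing $\beta=\beta(I,K)$, we obtain
\begin{equation}\label{zeta}
\tn\zeta\lesssim\beta,\qquad\iint\Psi\zeta\lesssim\beta^2,\qquad\tn{P_{\le K}v_h}\lesssim|h|K\beta .
\end{equation}

The next lemma says that the errors caused by frequency truncation are quadratic in $\beta$.

\begin{lemma}\label{err}
Suppose that $|\xi(t)|\le K/4$ on $I$. Let $w=P_{\le K}v$ and $R=P_{\le K}\Fa(v)-\Fa(w)$. There is a function $e(t)$ with $\int_Ie\lesssim\beta^2+\beta^q$ such that $\int|R|\,|(\nabla-i\xi)w|\,dx\le Ke$. Moreover, for every real $b\in L^\infty(\R^n)$ with Fourier support in $\{|\eta|\le K/4\}$,
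\[
\Big|\int b\,\la R,w\ra_{L^2_y}\,dx\Big|+\Big|\int b\im\la R,w\ra_\h\,dx\Big|\le\|b\|_\infty e .
\]
\end{lemma}

\begin{proof}
Take $e=C\int(\Psi\zeta+U\zeta^2+\zeta^q)\,dx$. The first bound follows from \eqref{pw} and $|R|\lesssim\Psi+U\zeta+\zeta^p$.

Write $f=\Fa(v)$ and $P=P_{>K}$. For either inner product,
\[
\la R,w\ra=\big[\la f,v\ra-\la\Fa(w),w\ra\big]-\la Pf,v\ra-\la f,Pv\ra+\la Pf,Pv\ra .
\]
The bracket is real. For the $L^2_y$ product it equals
\[
G(v)-G(w)=q\re\la f,Pv\ra+O(U\zeta^2+\zeta^q).
\]
After integration against $b$, the Fourier supports allow us to insert $P_{>K/4}$ on the unprojected factor in $\la Pf,v\ra$ and $\la f,Pv\ra$. Now use \eqref{pw}.
\end{proof}

\subsection{Fast waves in a slow potential}
Fix an even function $\chi\sim\la r\ra^{-2}$ on $\R$ with Fourier support in $[-\frac18,\frac18]$ and $\int\chi^2=1$. An average of translates of a Fej\'er kernel will do. Put $\chi_\Lambda(r)=\Lambda\chi(\Lambda r)^2$.

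\begin{definition}
The potential $U$ is \emph{$(\Lambda,\delta)$-transparent} on $I$ if, for each $j\le n$, we have $U\lesssim U_0+\partial_j\Theta_j$ with the following properties. The implicit constants are independent of $I,\Lambda,\delta$.
\begin{enumerate}
\item $U_0\ge0$ is $O(\delta)$ in $L^{(n+2)/2}_{t,x}$ if $n\le2$, and in $L^\infty_tL^{n/2}_x$ if $n\ge3$.
\item $\Theta_j(t,x_j)$ is the convolution of $\chi_\Lambda$ with a nondecreasing function of $x_j$.
\item $|\Theta_j|\lesssim\Lambda$ and $|\partial_t\Theta_j|\lesssim\Lambda\,\partial_j\Theta_j+\Lambda\mu$, where $\mu$ is a measure on $I$ of mass $O(1)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{fast}
Let $U$ be $(\Lambda,\delta)$-transparent on $I$, with $\delta$ small, and let $P=P_{>\Lambda/\delta}$. Then
\[
\|Pv_h\|_{L^\infty\D}+\tn{Pv_h}\lesssim\inf_I\|Pv(t)\|_\D+|h|\K(I)\sup_I\|Pv(t)\|_\D+\delta^{1/2}\wn{v_h}.
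\]
\end{lemma}

\begin{proof}
Let $S=L^\infty_tL^2_x\cap L^q_{t,x}$, intersected also with $L^2_tL^{2n/(n-2)}_x$ if $n\ge3$. Let $S'$ be the sum of the dual Lebesgue spaces. All of these are $\h$-valued. H\"older's inequality gives $\|U_0^{1/2}w\|_{L^2}\lesssim\delta^{1/2}\|w\|_S$.

Fix $x_0$. By adding translates of $U_0$ and $\Theta_j$, we may assume that they also dominate $U(\cdot+h)$ and $U(\cdot+x_0)$. Write $P$ as a sum of $2n$ Mikhlin multipliers, each smooth at scale $\Lambda/\delta$ and supported in a half-space $\{\pm\eta_j\gtrsim\Lambda/\delta\}$. Let $P'$ be one of them, say with the sign $+$, and put $W=\partial_j\Theta_j$.

Let $w$ have frequencies in that half-space and solve $(i\partial_t+\Delta)w=\mathcal N$. Multiplication by $\chi(\Lambda(x_j-r))$ moves frequencies by at most $\Lambda/8$. Property (2) therefore gives
\[
\int W\im\la\partial_jw,w\ra\gtrsim\frac\Lambda\delta\int W|w|^2 .
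\]
We integrate the identity
\[
\frac d{dt}\int\Theta_j|w|^2=\int\partial_t\Theta_j|w|^2+2\int W\im\la\partial_jw,w\ra+2\int\Theta_j\im\la\mathcal N,w\ra,
\]
first with an upper frequency cutoff on $w$, which is then removed. By property (3),
\begin{equation}\label{comm}
\iint W|w|^2\lesssim\delta\Big(\|w\|_{L^\infty\D}^2+\iint|\mathcal N||w|\Big).
\end{equation}
Together with the Strichartz estimates, this bounds $\delta^{-1/2}\|W^{1/2}w\|_{L^2}$ by the data and $\|\mathcal N\|_{S'}$. By duality, a forcing term $\mathcal N_2$ with frequencies in the half-space contributes $O(\delta^{1/2}\|W^{-1/2}\mathcal N_2\|_{L^2})$ to $\|w\|_S$. Using \eqref{comm} once more, for $\mathcal N=\mathcal N_1+\mathcal N_2$ and any $t_0\in I$ we get
\begin{equation}\label{lin}
\|w\|_S+\delta^{-1/2}\|W^{1/2}w\|_{L^2}\lesssim\|w(t_0)\|_\D+\|\mathcal N_1\|_{S'}+\delta^{1/2}\|W^{-1/2}\mathcal N_2\|_{L^2}.
\end{equation}
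Jumps of $w$ are allowed here, and count as forcing in $L^1_t\D$.

On each $J_l$ we have $|(i\partial_t+\Delta)v_h|\lesssim(U+U(\cdot+h))|v_h|$. This is at most $U_0^{1/2}+W^{1/2}$ times a function with $L^2$ norm $O(\wn{v_h})$. So the forcing splits as $\mathcal N_1+\mathcal N_2$, with the last two terms of \eqref{lin} of size $O(\delta^{1/2}\wn{v_h})$. The multiplier $P'$ preserves these bounds. For the weighted norm this follows from Plancherel's theorem and Schur's test on slabs of width $1/\Lambda$, since $W(x_j+r)\lesssim\la\Lambda r\ra^4W(x_j)$.

The jump of $P'v_h$ at $t_{l+1}$ is $O(|h|N_l\|Pv(t_{l+1})\|_\D)$, and $\|P'v_h(t_0)\|_\D\lesssim\|Pv(t_0)\|_\D$. Apply \eqref{lin} to $w=P'v_h$, sum over the $2n$ pieces, and take the supremum over $x_0$.
\end{proof}

\begin{lemma}\label{transp}
For each $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. If $|\xi(t)|\le\Lambda/4$ on $I$, $\K(I)\le c_\delta\Lambda$ and $\beta(I,\Lambda)\lesssim\delta$, then $U$ is $(\Lambda,\delta)$-transparent on $I$.
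\end{lemma}

\begin{proof}
Let $n\ge3$. By compactness there is $C_\delta\ge1$ such that, on $J_l$,
\[
U\le U_0+C_\delta N_l^2\,1_{|x-x(t)|\le C_\delta/N_l},\qquad \|U_0(t)\|_{n/2}\le\delta,
\]
where $x(t)=x_l+2(t-t_l)\xi_l$. Let $\Theta_j$ be the convolution of $\chi_\Lambda$ with the primitive, from $-\infty$, of $C_\delta N_l^2\,1_{|x_j-x_j(t)|\le2C_\delta/N_l}$. Inside $J_l$ this function is transported with speed at most $2|\xi_l|\le\Lambda$. Its size and the sum of its jumps are $O(C_\delta^2\K(I))$, which is $O(\Lambda)$ if $c_\delta$ is small.

Let $n\le2$, and put $w=P_{\le\Lambda}v$. We take $U_0=|P_{>\Lambda}v|^{4/n}$, whose norm is $O(\delta^{4/n})$ by \eqref{zeta}. With $b(r)=\int_{-\infty}^r\chi_\Lambda$, we take
\[
\Theta_j(t,r)=\Lambda\int b(r-x_j)|w(t,x)|^2\,dx .
\]
Bernstein's inequality gives $|w|^{4/n}\lesssim\Lambda^{2-n}|w|^2\lesssim\partial_j\Theta_j$. Since $\im\la\Fa(w),w\ra_\h=0$,
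\[
\partial_t\Theta_j=-2\Lambda\int\chi_\Lambda(r-x_j)\im\la\partial_jw,w\ra_\h\,dx+2\Lambda\int b(r-x_j)\im\la R,w\ra_\h\,dx .
\]
The first term is $O(\Lambda\,\partial_j\Theta_j)$, because $w$ has frequency $O(\Lambda)$ and $\chi_\Lambda\sim\Lambda\la\Lambda r\ra^{-4}$. The second is $O(\Lambda e(t))$ by Lemma \ref{err}.
\end{proof}

\subsection{The long-time estimate}
\begin{theorem}\label{LTS}
There is $c>0$ such that the following hold for all $I$ and $K$ with $\K(I)\le cK$. Let $N_{\min}$ and $N_{\max}$ be the smallest and largest $N_l$ in $I$.
\begin{enumerate}
\item[(i)] $\beta(I,K)\le\gamma(N_{\max}/K)$, where $\gamma$ is bounded and $\gamma(0+)=0$.
\item[(ii)] $\|v_h\|_{L^\infty(I;\D)}\lesssim|h|K+\sigma(CN_{\min}/K)$ for $|h|\le1/K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose first $\delta$ small and then $c\ll\delta^2c_\delta$. We claim that $\beta(I,K)\le\delta^2$, and argue by induction on the number of intervals in $I$. For a single interval this follows from \eqref{mod}. In general we may assume that $\K(I)=cK$, since $\beta$ is nonincreasing in $K$. After a Galilean transformation, $|\xi(t)|\lesssim cK$ on $I$.

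Let $\lambda=\delta$ or $\delta^2$. Cut $I$ into $O(1/\lambda)$ smaller blocks, each of which either has $\K\le c\lambda K$ or is a single interval. On each of them $\beta(\cdot,\lambda K)\le\delta^2$, by the induction hypothesis or by \eqref{mod}. Hence
\begin{equation}\label{split}
\beta(I,\lambda K)\lesssim\lambda^{-1/2}\delta^2 .
\end{equation}
By Lemma \ref{transp}, $U$ is $(\delta^2K,\delta)$-transparent on $I$. Put $P=P_{>\delta K}$. We estimate $Pv_h$ by Lemma \ref{fast} and $P_{\le\delta K}v_h$ by \eqref{zeta}. After absorbing $\delta^{1/2}\wn{v_h}$, this gives
\begin{equation}\label{rec}
\|Pv_h\|_{L^\infty\D}+\tn{v_h}\lesssim|h|\delta K\,\beta(I,\delta K)+\inf_I\|Pv\|_\D+|h|K\sup_I\|Pv\|_\D .
\end{equation}
Thus $\beta(I,K)\lesssim\delta^{5/2}+\sigma(c/\delta)$, which closes the induction. It follows that \eqref{split} and \eqref{rec} hold whenever $\K(I)\le cK$.

Statement (ii) follows from \eqref{rec}, \eqref{mod} and the trivial bound $\|P_{\le\delta K}v_h\|_\D\lesssim|h|K$.

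For (i), let $\gamma(r)\le\delta^2$ be the supremum of $\beta(I,K)$ over all pairs with $\K(I)\le cK$ and $N_{\max}\le rK$. If $r\le c\delta$, such a block can be cut into $O(1/\delta)$ blocks with $\K\le c\delta K$. Then \eqref{rec} gives
\[
\gamma(r)\le C\delta^{1/2}\gamma(r/\delta)+C\sigma(r/\delta).
\]
Since $C\delta^{1/2}<1$, we conclude that $\gamma(0+)=0$.
\end{proof}

\section{Frequency-localized Morawetz estimate}\label{S8}
\begin{proposition}\label{FLIM}
Let $I=J_0\cup\dots\cup J_l$ satisfy $\K(I)\le cK$. Put $w=P_{\le K}v$ and $\rho=\|w\|_{L^2_y}^2$. Then, uniformly in $I$,
\[
\int_I\int_{\R^n}(\chi_K*\rho)\,G(w)\,dx\,dt=o(K)\qquad\text{as }K\to\infty .
\]
\end{proposition}

\begin{proof}
We have $|\xi(t)|\le K/4$ on $I$. Apply Lemma \ref{Mor} with $\mathcal N=\Fa(w)$ and $b(r)=\int_0^r\chi_K$. By compactness and $N_l\le1$,
\[
|\mathcal M(t)|\lesssim\|(\nabla-i\xi(t))w(t)\|_\D=o(K).
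\]
The functions $b*\rho$, $b'*\rho$ and $b*j$ are bounded by $O(1)$, $O(K)$ and $O(K)$, respectively. Their Fourier supports lie in $\{|\eta|\le K/4\}$. By Lemma \ref{err}, the three error terms integrate to $O(K(\beta^2+\beta^q))$. Finally, $\beta=\beta(I,K)\le\gamma(1/K)\to0$ by Theorem \ref{LTS}.
\end{proof}

\section{The proof of Theorem \ref{T3}}\label{S9}
It remains to exclude the solution of Proposition \ref{AP}. There are two cases.

\subsection{Rapid frequency cascade}
Suppose that $\sum_lN_l<\infty$, and let $K_l=c^{-1}\sum_{l'\ge l}N_{l'}$. Apply Theorem \ref{LTS}(ii) to $J_l\cup\dots\cup J_{l'}$ with $K=K_l$, and let $l'\to\infty$. This gives $\|v_h\|_{L^\infty(J_l;\D)}\lesssim|h|K_l$ for small $h$. Hence
\[
\|(\nabla-i\xi_l)v\|_{L^\infty(J_l;\D)}\lesssim K_l .
\]
The $\xi_l$ converge. After a Galilean transformation their limit is zero, and then $\|\nabla v\|_{L^\infty(J_l;\D)}\lesssim K_l\to0$.

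The Strichartz estimates for difference quotients give $\nabla v\in\X(J_l)$. So $\nabla\Fa(v)\in L^{q'}_{t,x}\h$ on $J_l$, and $\Fa(v)\in L^2_{t,x}\h$ by Sobolev embedding. This regularity justifies, by frequency truncation as in \cite{O}, the conservation of
\[
\mathcal E(v)=\int\Big(\|\nabla v\|_{L^2_y}^2+\frac2qG(v)\Big)dx .
\]
By the Gagliardo--Nirenberg inequality, $\mathcal E(v)\lesssim K_l^2$ for every $l$. Therefore $\mathcal E(v)=0$ and $v=0$, a contradiction.

\subsection{Quasi-soliton}
Suppose that $\sum_lN_l=\infty$. We claim that, for all large $K$ and all $l$ with $|\xi_l|\le K/4$,
\begin{equation}\label{low}
\int_{J_l}\int(\chi_K*\rho)\,G(w)\,dx\,dt\gtrsim N_l .
\end{equation}
After normalizing $v|_{J_l}$, the left side becomes $N_l$ times the same expression with $K$ replaced by $K/N_l\ge K$. Along any sequence with $K\to\infty$, a subsequence of the normalized and truncated pieces converges in $C_t\D\cap\X$ to a nonzero solution $v_*$. By Fatou's lemma, the lower limit of the normalized integrals is at least
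\[
\int_0^{\tau_0}\!\!\int_\R\Big(\int_{\R^{n-1}}\|v_*\|_{L^2_y}^2\Big)\Big(\int_{\R^{n-1}}G(v_*)\Big)dx_1\,dt>0 .
\]
This proves \eqref{low}.

Now take $I=J_0\cup\dots\cup J_l$ and $K=\K(I)/c$, which tends to infinity with $l$. Summing \eqref{low} and using Proposition \ref{FLIM}, we obtain $K\lesssim o(K)$. This contradiction proves Theorem \ref{T3}, and with it Theorems \ref{T1} and \ref{T2}. \qed

\end{document}
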